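\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\dom}{dom}
\newcommand{\tgrad}{\widetilde{\nabla}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Grad and the number of colors]{Grad and the number of colors in low tree-depth decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ne\v set\v ril and Ossona de Mendez proved that the low tree-depth chromatic number $\chi_p$ is bounded by a polynomial in the grad of a suitable rank. We show that the least possible degree of this polynomial is exactly $p$, even for centered colorings and for the topological grad. More generally, if any $p$ colors are allowed to induce tree-depth $q\geq p$, then the optimal exponent of the grad is $q/(q-p+1)$. In particular, almost linearly many colors suffice to make any $p$ colors induce bounded tree-depth.
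\end{abstract}

\maketitle

\section{Introduction}

Star colorings give a first idea of our subject. A graph of tree-width $t$ may need $\binom{t+2}{2}$ colors in a star coloring \cite{Alb}. On the other hand, the star chromatic number of any graph is at most quadratic in the largest density obtainable by contracting a star forest in a subgraph \cite{NOstar}. So the right polynomial has degree $2$ for star colorings, just as it has degree $1$ for proper colorings.

These are the first two terms of the sequence $\chi_1,\chi_2,\dots$, where $\chi_p(G)$ is the least number of colors for which any $i\leq p$ color classes induce tree-depth at most $i$. The main theorem of Ne\v set\v ril and Ossona de Mendez \cite{NO} says that every $\chi_p$ is bounded on a class exactly when the class has bounded expansion, that is, when every grad $\nabla_r$ is bounded on it. The same holds for the centered chromatic numbers $\cen_p\geq\chi_p$. (Definitions are in Section~\ref{sec:def}.) Their proof bounds $\cen_p$ by a polynomial of very large degree in a grad. Better bounds were later obtained through the weak coloring numbers $\wcol_r$, in terms of the smaller topological grads $\tgrad_r$.

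\begin{theorem}[Zhu \cite{Zhu}; Grohe et al.\ \cite{GKRSS}]
Fix $p$ and let $r=2^{p-1}$. Then every graph $G$ satisfies
$\cen_p(G)\leq\wcol_r(G)=O\bigl((\tgrad_{r-1}(G)+1)^{3r}\bigr)$.
\end{theorem}

The degree here is exponential in $p$. Recently Li and Yang \cite{LY} reduced the radius of the weak coloring number to $O(p)$, but their bound is exponential in that number. Sharper results are known for special classes. The maximum of $\cen_p$ for tree-width $t$ is $\binom{p+t}{t}$ \cite{PS,DFMS}, maximum degree $\Delta$ gives $O(p\Delta^{2-1/p})$ \cite{DFMS}, and on a fixed proper minor closed class the growth in $p$ is known up to a factor $O(p)$ \cite{HLMR}. For general graphs, two questions arise:
\begin{itemize}
\item What is the least degree of a polynomial in a grad that bounds $\chi_p$?
\item How far does the degree drop for the number $\chi_{p,q}$ of colors needed if any $p$ classes may induce tree-depth $q\geq p$?
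\end{itemize}
We answer both. Our main result, Theorem~\ref{thm:main}, gives
\[
\cen_p(G)=O\bigl((\tgrad_{2^{p-2}-1/2}(G)+1)^{p}\bigr)
\quad\text{and}\quad
\chi_{p,q}(G)\leq \nabla_{2^q-1}(G)^{\frac{q}{q-p+1}+o(1)}
\]
for fixed $p\leq q$, where $o(1)$ refers to growing grad. It also shows that neither exponent can be lowered, whatever rank is used.

The proofs build on several earlier ideas. We use a weighted form of the fraternal augmentations of \cite{NO}, and Zhu's argument \cite{Zhu} to pass from paths to centered colorings. Treating two vertices joined by many short paths as adjacent goes back to Alon, McDiarmid and Reed \cite{AMR}. Our vertex weights resemble the Perron weights used for majority colorings \cite{KS}, and we apply the local lemma in stages as Fischer and Ghaffari do \cite{FG}. The graphs in the lower bound are infinite versions of those in \cite{GKRSS,DFMS}.

Section~\ref{sec:chain} contains the key coloring lemma, which serves both upper bounds. Sections~\ref{sec:aug} and~\ref{sec:cen} treat $\cen_p$, and Sections~\ref{sec:taut} and~\ref{sec:td} treat $\chi_{p,q}$. The lower bound is proved in Section~\ref{sec:low}, and the results are assembled in Section~\ref{sec:concl}.

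\section{Colorings, grads and orders}
\label{sec:def}

Graphs are simple and, outside Section~\ref{sec:low}, finite. We write $[N]=\{1,\dots,N\}$. Constants, the notation $O(\cdot)$ and the word ``large'' depend only on those of the parameters $p,q,r,k$ that are currently fixed.

The \emph{height} of a vertex in a rooted forest is the number of its ancestors, itself included. The \emph{tree-depth} $\td(G)$ is the least height of a rooted forest on $V(G)$ in which the ends of each edge of $G$ are ancestor and descendant. A path with $2^q$ vertices and a complete binary tree of height $q+1$ both have tree-depth $q+1$.

\begin{definition}
Let $\chi_{p,q}(G)$ be the least number of colors in a vertex coloring of $G$ for which every subgraph with at most $p$ colors has tree-depth at most $q$. Let $\cen_p(G)$ be the least number for which every connected subgraph with at most $p$ colors has a color occurring exactly once.
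\end{definition}

The latter colorings are called $(p+1)$-centered in \cite{NO}. Deleting uniquely colored vertices shows that $\chi_{p,p}\leq\chi_p\leq\cen_p$.

\begin{definition}
The \emph{grad} $\nabla_r(G)$ is the maximum of $|E(H)|/|V(H)|$ over the minors $H$ of $G$ whose branch sets have radius at most $r$. The \emph{topological grad} $\tgrad_{(r-1)/2}(G)$ is the same maximum over the graphs $H$ having a subdivision in $G$ in which each edge becomes a path of length at most $r$.
\end{definition}

We have $\tgrad_s\leq\nabla_{\lceil s\rceil}$, and all grads are at most the tree-width.

Suppose the vertices are linearly ordered. A path is \emph{descending} if its last vertex is its least one. A path from $v$ to $u$ is an \emph{arch} if $u<v$ and all its inner vertices are greater than $v$. Cutting a descending path at its successive minima splits it into arches. We shall build orders by \emph{elimination}: starting from $S=V(G)$, we remove vertices from $S$ one at a time, and a removed vertex is greater than all those still in $S$.

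We use Chernoff's inequalities and the local lemma \cite{AS} in the following forms. A binomial variable of mean at least $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$. One of mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$. Finitely many events determined by independent variables can all be avoided if each shares variables with at most $D$ of the events, itself included, and has probability at most $1/(eD)$. We also need a standard moment estimate (compare \cite{JOR}).

\begin{fact}
\label{fact:mom}
Let $\xi_i$ be independent $0/1$ variables of mean $\rho$, and write $\xi_\eta=\prod_{i\in\eta}\xi_i$. Let $g=\sum_{|\eta|\leq k}a_\eta\xi_\eta$ with $a_\eta\geq0$. Suppose that $\sum_{\eta\supseteq\zeta}a_\eta\rho^{|\eta\setminus\zeta|}\leq D$ for every set $\zeta$. Then $\Pr[g>e(k\lambda)^kD]\leq e^{-\lambda}$ for every integer $\lambda\geq1$.
\end{fact}
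\begin{proof}
If $|J|\leq k(\lambda-1)$, grouping the sets $\eta$ by $\eta\cap J$ gives $\E[\xi_Jg]\leq(k\lambda)^kD\,\E[\xi_J]$. Hence $\E[g^\lambda]\leq((k\lambda)^kD)^\lambda$, and Markov's inequality applies.
\end{proof}

\section{Coloring weighted chains}
\label{sec:chain}

\begin{definition}
A \emph{link} on a finite set $V$ is a pair $(B,u)$ with $\emptyset\neq B\subseteq V$ and $u\in V\setminus B$. A \emph{link system} is a set of links with positive weights $\omega(B,u)$. The \emph{load} of a vertex $x$ is the total weight of the links $(B,u)$ with $x\in B$.

A \emph{chain} $X$ is a sequence $(B_1,u_1),\dots,(B_m,u_m)$ of links of the system such that $u_i\in B_{i+1}$ for $i<m$ and the \emph{blocks} $B_1,\dots,B_m,\{u_m\}$ are pairwise disjoint. Its \emph{order} $|X|$ is the number of vertices in its blocks, and its weight $\omega(X)$ is the product of the weights of its links. A single vertex is also a chain, with one block and weight $1$. A chain \emph{starts} at every vertex of its first block.
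\end{definition}

Cutting a chain at a block produces a \emph{head}, formed by the links before that block, and a \emph{tail}, formed by the others. Both are chains, possibly single vertices, and their weights multiply.

In a random coloring with $N$ colors, each repetition of a color has probability about $1/N$. The next lemma says that one can avoid all repetitions that this estimate deems unlikely, although a vertex may lie on arbitrarily many chains.

\begin{lemma}
\label{lem:key}
For every $k\geq2$ there is a constant $C$ with the following property. Let $M\geq C$ and $\lambda=\lceil\log^2M\rceil$. Let $N\geq\lambda$ be an integer and let $\lambda N\leq\Delta\leq M$. Consider a link system on $V$ with all loads at most $1$ and all weights at least $1/M$, and sets $R(v)\subseteq V\setminus\{v\}$ of size at most $\Delta$. Then there is a coloring $c:V\to[N]$ such that:
\begin{enumerate}
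\item[(i)] $\omega(X)N^{|X|-|c(X)|}\leq(\log M)^C$ for every chain $X$ of order at most $k$;
\item[(ii)] for every $v$, at most $20\Delta/N$ vertices of $R(v)$ have color $c(v)$.
\end{enumerate}
\end{lemma}

The proof occupies the rest of this section. We assume that $M$ is large, and consider only chains of order at most $k$. Since loads are at most $1$, the chains starting at a given vertex have total weight at most $k$. In particular there are at most $kM^{k-1}$ of them.

Let $\Gamma(v)$ consist of $R(v)$ and the vertices of all chains starting at $v$. Then $v\in\Gamma(v)$ and $|\Gamma(v)|\leq M^k$. With exponents denoting iteration, put $\Omega=\Gamma^{3k}$. Let $T=2M^{3k^2}$, so that $|\Omega(v)|\leq T/2$.

\begin{lemma}
There is a function $h:V\to\mathbb Z$, called the \emph{level}, such that:
\begin{enumerate}
\item[(H1)] if $y\in\Omega(x)$ then $h(y)\leq h(x)+1$;
\item[(H2)] for every $y$, at most $T^{2k+4}$ vertices $x$ satisfy both $y\in\Omega^{k+3}(x)$ and $h(x)\leq h(y)+k$.
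\end{enumerate}
\end{lemma}
\begin{proof}
Draw an arc from $x$ to each vertex of $\Omega(x)$. Let $\pi(y)$ be the sum of $T^{-\text{length}}$ over all directed walks ending at $y$. This sum converges, and $\sum_{x:\,y\in\Omega^i(x)}\pi(x)\leq T^i\pi(y)$ for every $i$. Put $h(x)=-\lfloor\log_T\pi(x)\rfloor$. The case $i=1$ gives (H1). The case $i=k+3$ gives (H2), because $h(x)\leq h(y)+k$ implies $\pi(x)\geq T^{-k-1}\pi(y)$.
\end{proof}

Give each vertex $v$ a random list $L_0(v)$, containing each color of $[N]$ independently with probability $\lambda/N$, and an independent uniformly random ordering of $[N]$. This pair is the \emph{seed} of $v$. Seeds of different vertices are independent.

The \emph{score} of a chain $X$ with a coloring $\gamma$ of its vertices is
\[
\sigma(X,\gamma)=\omega(X)N^{|X|-|\gamma(X)|}.
\]
Put $\Lambda=\lambda^{2k+1}$ and $K_j=\Lambda^{(k+1)j}$. We shall define lists $L_0\supseteq L_1\supseteq\dots\supseteq L_k$ that always satisfy:
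\begin{enumerate}
\item[(I$_j$)] for every $v$, the $L_j$-colored chains of order at most $j$ starting at $v$ have total score at most $K_j$.
\end{enumerate}
Condition (I$_0$) is void. Suppose $L_{j-1}$ is defined, and fix an integer $t$. Call $x$ \emph{upper} if $h(x)>t$ and \emph{lower} if $h(x)<t$. An \emph{assignment} is a coloring of some upper vertices, viewed as a set of pairs (vertex, color).

A colored chain $(X,\gamma)$ is \emph{admissible} if it has order at most $j$, has no vertex of level $t$, and its lower vertices are colored from $L_{j-1}$. Write $\gamma^+$ for the restriction of $\gamma$ to the upper vertices. For an upper vertex $v$ and an assignment $\eta$, let
\[
F_v(\eta)=\sum\sigma(X,\gamma)\,N^{-|\gamma^+\setminus\eta|},
\]
summed over the admissible colored chains that start at $v$ and satisfy $\gamma^+\supseteq\eta$. Thus the colors of the upper vertices outside $\dom\eta$ are averaged over $[N]$. Exchanging the order of summation gives
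\begin{equation}
\label{eq:marg}
\sum_{\eta\supseteq\zeta}N^{-|\eta\setminus\zeta|}F_v(\eta)\leq2^kF_v(\zeta).
\end{equation}
An assignment $\eta$ is \emph{heavy at $z$} if $z\in\dom\eta$ and $F_z(\eta)\geq K_{j-1}\Lambda^{|\eta|}$. It is \emph{light} if none of its subsets is heavy at any vertex.

\begin{lemma}
\label{lem:light}
If $\eta$ is light, then $F_v(\eta)\leq k^{k+2}K_{j-1}\Lambda^{|\eta|}$ for every upper vertex $v$.
\end{lemma}
\begin{proof}
Adding a vertex of uniformly random color to a colored set $Y$ with $|Y|<k$ multiplies $N^{|Y|-|\gamma(Y)|}$ by at most $1+|Y|\leq k$ on average.

If a block of an admissible chain contains a lower vertex $x$, then the tail at this block lies in $\Gamma(x)$, so it is entirely lower by (H1). Hence an admissible chain starting at $v$ consists of upper blocks followed by lower blocks.

Suppose $\eta=\emptyset$. Cut each chain at its first lower block, or at its last block if there is no lower one. For a fixed head, the tails contribute at most $K_{j-1}$ by (I$_{j-1}$) in the first case, and $1$ in the second. The heads have total weight at most $k$, and averaging over the colors outside the tail costs a factor at most $k^k$. So $F_v(\emptyset)\leq k^{k+1}K_{j-1}$.

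Otherwise cut at the first block meeting $\dom\eta$. The tail is admissible, contains $\dom\eta$, and starts at some $z\in\dom\eta$. All other vertices are upper and outside $\dom\eta$. Summing over the heads for a fixed tail gives $F_v(\eta)\leq k^{k+1}\sum_{z\in\dom\eta}F_z(\eta)$. This suffices, since $\eta$ is light and $F_v(\eta)=0$ when $|\eta|>k$.
\end{proof}

A color $a$ is \emph{$(j,t)$-blocked} at an upper vertex $z$ if there is a light assignment $\eta$, with colors taken from the lists $L_0$ and with $z\notin\dom\eta$, such that $\eta\cup\{(z,a)\}$ is heavy at $z$.

Now let $t$ vary. Obtain $L'_j(z)$ from $L_{j-1}(z)$ by deleting the colors that are $(j,t)$-blocked at $z$ for some $t$ with $h(z)-k-1\leq t<h(z)$. Let $\Phi_j(v)$ be the total score of the $L'_j$-colored chains of order at most $j$ starting at $v$. Put $L_j(v)=L'_j(v)$ if $\Phi_j(v)\leq K_j$, and $L_j(v)=\emptyset$ otherwise. Then (I$_j$) holds.

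The function $F_z$ is determined by $L_{j-1}$ on $\Gamma(z)$, and vanishes unless $\dom\eta\subseteq\Gamma(z)$. So $L'_j(z)$ is determined by $L_0$ and $L_{j-1}$ on $\Gamma^2(z)$, and $L_j(v)$ by these lists on $\Gamma^3(v)$. By induction, \emph{all lists of $v$ are determined by $L_0$ on $\Omega(v)$.}

We choose the colors in order of increasing level. A color is \emph{popular} at $v$ if it has been given to more than $4\Delta/N$ vertices $u\in R(v)$ with $h(u)\leq h(v)-2$. There are at most $N/4$ such colors. If $L_k(v)$ has at least $\lambda/4$ colors that are not popular, let $c(v)$ be the first of them in the random ordering of $v$. Otherwise $v$ stays uncolored. By induction and (H1), the outcome at $v$ depends only on seeds of level at most $h(v)+1$.

Let $E_v$ be the event that $v$ stays uncolored, or that some color is given to more than $16\Delta/N$ vertices $u\in R(v)$ with $h(u)\geq h(v)-1$.

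\begin{lemma}
\label{lem:prob}
Conditionally on any values of the seeds of level less than $h(v)-k$, the event $E_v$ has probability at most $e^{-\lambda/20}$.
\end{lemma}
\begin{proof}
Fix $j\in[k]$ and $t$ with $h(v)-k-1\leq t<h(v)$, and condition further on all seeds of level at most $t$. By (H1) this determines the lists of the lower vertices, and hence all functions $F_z$. For upper $x$, the indicators $\xi_{(x,a)}$ of the events $a\in L_0(x)$ remain independent.

The number of $(j,t)$-blocked colors at $v$ is at most $g_0+\dots+g_{k-1}$, where
\[
g_s=\frac1{K_{j-1}\Lambda^{s+1}}\sum_\eta\xi_\eta\sum_{a\in[N]}F_v\bigl(\eta\cup\{(v,a)\}\bigr)
\]
and $\eta$ ranges over the light assignments of size $s$ with $v\notin\dom\eta$. In Fact~\ref{fact:mom} only light $\zeta$ with $|\zeta|\leq s$ matter. For these, \eqref{eq:marg} and Lemma~\ref{lem:light} bound the relevant sum by
\[
\frac{\lambda^kN2^kF_v(\zeta)}{K_{j-1}\Lambda^{s+1}}=O(\lambda^kN/\Lambda).
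\]
So $g_s=O(N/\lambda)$, except with probability $e^{-\lambda}$.

Next let $g=\sum\sigma(X,\gamma)\xi_{\gamma^+}$, summed over the admissible colored chains starting at $v$ for which $\gamma^+$ is light. Again only light $\zeta$ matter, and the relevant sum is at most $\lambda^kF_v(\zeta)=O(\lambda^kK_{j-1}\Lambda^k)$. So $g=O(K_j/\lambda)$, except with probability $e^{-\lambda}$.

Every colored chain $(X,\gamma)$ counted in $\Phi_j(v)$ avoids some level $t$ with $h(v)-k\leq t<h(v)$, and is admissible for that $t$. We claim that $\gamma^+$ is then light. Otherwise take a minimal heavy subset of $\gamma^+$, heavy at $z$ say. Deleting $z$ from it leaves a light assignment, so $\gamma(z)$ is $(j,t)$-blocked at $z$. As $t<h(z)\leq h(v)+1\leq t+k+1$, this contradicts $\gamma(z)\in L'_j(z)$. Hence $\Phi_j(v)$ is at most the sum of the $k$ corresponding variables $g$.

Consequently, except with probability $O(e^{-\lambda})$, we have $\Phi_j(v)\leq K_j$ for all $j$, and at most $N/4$ colors are blocked at $v$ for the pairs $(j,t)$ above. Neither the blocked nor the popular colors at $v$ depend on $L_0(v)$. By Chernoff's inequality, $v$ therefore stays uncolored with probability at most $O(e^{-\lambda})+e^{-\lambda/16}$.

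Finally, fix a color $a$ and consider the vertices $u\in R(v)$ with $h(u)\geq h(v)-1$. Except with probability $e^{-\lambda/3}$, at most $2\lambda\Delta/N$ of them have $a\in L_0(u)$. Given all lists, reveal the orderings by increasing level. Each such $u$ receives $a$ with conditional probability at most $4/\lambda$. So the number receiving $a$ is dominated by a binomial variable of mean at most $8\Delta/N$, and exceeds $16\Delta/N$ with probability at most $e^{-\lambda/3}$. A union bound over the $N\leq M$ colors completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If no $E_v$ occurs, then (i) follows from (I$_k$), and (ii) holds because $c(v)$ is not popular at $v$. It remains to avoid these events.

A seed on which $E_v$ depends is reached from $v$ by at most one step along $R$, then some steps along $R$ that each lower the level by at least $2$, and then one step along $\Omega$. By (H1), its level is at most $h(v)+2$, and if its level is at least $h(v)-k$ then it lies in $\Omega^{k+3}(v)$.

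We fix the seeds level by level, in increasing order. At level $i$, call $v$ \emph{active} if $h(v)-k\leq i\leq h(v)+2$. Put $Q=T^{3k+8}$. For active $v$, consider the event that fixing level $i$ multiplies the conditional probability of $E_v$ by more than $Q$. By Markov's inequality it has probability at most $1/Q$. It depends on at most $T^{k+3}$ seeds of level $i$, and by (H2) each seed is involved in at most $T^{2k+4}$ such events. The local lemma lets us avoid all of them.

When $v$ becomes active, $E_v$ has conditional probability at most $e^{-\lambda/20}$ by Lemma~\ref{lem:prob}. After its $k+3$ active levels this probability is at most $Q^{k+3}e^{-\lambda/20}<1$. By then $E_v$ is determined, so it does not occur.
\end{proof}

\section{Weighted fraternal augmentation}
\label{sec:aug}

In this section $r\geq1$ is fixed, and $d$ is a large number with $d\geq\tgrad_{(r-1)/2}(G)$. We prove the following lemma.

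\begin{lemma}
\label{lem:aug}
There are an order of $V(G)$, a link system with loads at most $1$, and sets $R_k(v)\subseteq\{u:u<v\}$ of size $O(d^k)$ for $k\in[r]$, with the following property. For every arch $Q$ of $G$ from $v$ to $u$ of length at most $r$, there is a set $B$ with $v\in B\subseteq V(Q)\setminus\{u\}$ such that $u\in R_{|B|}(v)$, both $(B,u)$ and $(\{v\},u)$ belong to the system, and
\[
\omega(B,u)\,\omega(\{v\},u)\geq d^{-2|B|}(\log d)^{-O(1)}.
\]
\end{lemma}

The topological grad enters only through a sampling argument.

\begin{lemma}
\label{lem:sample}
Let $S\subseteq V(G)$ and let $F$ be a set of pairs of vertices of $S$. Suppose the ends of each $f\in F$ are joined by a randomly chosen walk of length at most $r$ with no inner vertex in $S$. Let $\theta(y,f)$ be the probability that $y$ is an inner vertex of this walk. If $0<\rho\leq1\leq A$ and
\[
\rho^2\sum_{f\in F}\theta(y,f)\leq A,\qquad\rho\sum_{f\in F,\ f\ni v}\theta(y,f)\leq A
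\]
for all $y$ and $v$, then $|F|\leq12rAd|S|/\rho$.
\end{lemma}
\begin{proof}
Keep each vertex of $S$ with probability $\rho$. Select each pair of $F$ between kept vertices with probability $1/(6rA)$, and draw its walk. All choices are independent. Given that $f$ is selected, and given its walk, the expected number of other selected walks sharing an inner vertex with it is at most $r\cdot3A/(6rA)=1/2$. The selected walks without such a conflict contain a subdivision of the graph formed by their pairs, so there are at most $d$ of them per kept vertex. Taking expectations gives $\rho^2|F|/(12rA)\leq d\rho|S|$.
\end{proof}

Put $\Lambda_1=1$ and $\Lambda_\ell=(\Lambda_{\ell-1}\log^2d)^{2r}$ for $2\leq\ell\leq r$. We build the order by elimination. Each pair $vu$ of distinct vertices of the current set $S$ has weights $w_1(vu),\dots,w_r(vu)$, which are frozen just before one of its ends is eliminated. Let $w_1(vu)$ be $1/d$ if $vu\in E(G)$ and $0$ otherwise. For $\ell\geq2$ let
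\[
\widehat w_\ell(vu)=\Bigl(\sum_{x\notin S}\sum_{i=1}^{\ell-1}w_i(xv)^2w_{\ell-i}(xu)^2\Bigr)^{1/2},
\qquad w_\ell(vu)=\min\bigl(\widehat w_\ell(vu),\Lambda_\ell/d\bigr).
\]
By induction, a nonzero weight $w_\ell$ is at least $d^{-\ell}$. A pair is \emph{$\ell$-saturated} if its weight $w_\ell$ equals $\Lambda_\ell/d$.

Two vertices $v,u\in S$ are \emph{$k$-close} if there is a sequence $v=x_0,\dots,x_k=u$ of distinct vertices, with no inner term in $S$, such that each $x_{i-1}x_i$ is $\ell_i$-saturated and $\sum\ell_i\leq r$. Let $R_k(v)$ be the set of vertices $k$-close to $v$, frozen when $v$ is eliminated. We allow the elimination of $v$ only if, for all $\ell,k\in[r]$,
\begin{equation}
\label{eq:elim}
\sum_{u\in S\setminus\{v\}}w_\ell(vu)\leq\Lambda_\ell\log^2d
\qquad\text{and}\qquad|R_k(v)|\leq C_kd^k.
\end{equation}
The constants $C_1,\dots,C_r$ are chosen in Lemma~\ref{lem:go}.

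To each pair with $w_\ell(vu)>0$, frozen or not, we attach a random walk $P_\ell(vu)$ of length $\ell$ in $G$. For $\ell=1$ it is the edge $vu$. For $\ell\geq2$, choose a term $(x,i)$ of the sum defining $\widehat w_\ell(vu)$ with probability proportional to its value, and concatenate independent copies of $P_i(vx)$ and $P_{\ell-i}(xu)$. All inner vertices of this walk were eliminated before $v$ and $u$. Let $\theta_\ell(y,vu)$ be the probability that $y$ is one of them.

\begin{lemma}
\label{lem:cong}
At every stage of the elimination, for all $\ell$, $y$ and $v$,
\begin{gather*}
\sum_fw_\ell(f)^2\theta_\ell(y,f)\leq(\Lambda_\ell/d)^2,\\
\sum_{f\ni v}w_\ell(f)\theta_\ell(y,f)\leq\Lambda_\ell/d,\qquad
\sum_fw_\ell(f)\theta_\ell(y,f)\leq\Lambda_\ell,
\end{gather*}
where $f$ ranges over all pairs with $w_\ell(f)>0$, frozen or not.
\end{lemma}
\begin{proof}
We may assume $\ell\geq2$. Let $W_i$ be the matrix with $W_i(x,z)=w_i(xz)$ if $x$ has been eliminated and $z<x$, and with all other entries $0$. Put $Z_0=I$ and $Z_j=\sum_{i=1}^jZ_{j-i}W_i$. We claim that, for $0<j<\ell$, the walk $P_\ell(vu)$ is at $y$ after $j$ steps from $v$ with probability at most
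\begin{equation}
\label{eq:pos}
2^\ell Z_j(y,v)^2Z_{\ell-j}(y,u)^2/w_\ell(vu)^2.
\end{equation}
Multiply this probability by $\widehat w_\ell(vu)^2$. The choice $(x,i)=(y,j)$ contributes $W_j(y,v)^2W_{\ell-j}(y,u)^2$. For $i>j$ apply induction to $P_i(vx)$. Together, the choices with $i\geq j$ contribute at most
\[
2^{\ell-1}Z_j(y,v)^2\sum_{i=j}^{\ell-1}\sum_x\bigl(Z_{i-j}(y,x)W_{\ell-i}(x,u)\bigr)^2
\leq2^{\ell-1}Z_j(y,v)^2Z_{\ell-j}(y,u)^2.
\]
The same bound holds for $i\leq j$ by symmetry. As $\widehat w_\ell\geq w_\ell$, this proves \eqref{eq:pos}.

Let $\beta=2^r(Z_1+\dots+Z_{\ell-1})$. It is a sum of boundedly many products of between $1$ and $r-1$ matrices $W_i$ with $i<\ell$. Each $W_i$ has entries at most $\Lambda_i/d$ and, by \eqref{eq:elim}, row sums at most $\Lambda_i\log^2d$. As $d$ is large, $\beta$ has entries at most $\sqrt{\Lambda_\ell}/d$ and row sums at most $\sqrt{\Lambda_\ell}$. By \eqref{eq:pos},
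\[
w_\ell(vu)\sqrt{\theta_\ell(y,vu)}\leq\beta(y,v)\beta(y,u).
\]
Squaring and summing gives the first inequality. The other two follow from $\theta_\ell\leq\sqrt{\theta_\ell}$.
\end{proof}

\begin{lemma}
\label{lem:go}
The constants $C_k$ can be chosen so that, as long as $S\neq\emptyset$, some $v\in S$ satisfies \eqref{eq:elim}.
\end{lemma}
\begin{proof}
For $0<\tau\leq\Lambda_\ell/d$, consider the pairs $f\subseteq S$ with $w_\ell(f)\geq\tau$. By Lemma~\ref{lem:cong}, Lemma~\ref{lem:sample} applies to them with $\rho=\tau d/\Lambda_\ell$ and $A=1$. So there are at most $12r\Lambda_\ell|S|/\tau$ such pairs. Summing over $O(\log d)$ dyadic ranges of weights gives
\[
\sum_{f\subseteq S}w_\ell(f)=O(\Lambda_\ell|S|\log d).
\]
Taking $\tau=\Lambda_\ell/d$ for each $\ell$ shows that there are at most $12r^2d|S|$ pairs that are $1$-close.

Let $k\geq2$, and fix a witnessing sequence for each $k$-close pair. In what follows, constants may depend on $C_1,\dots,C_{k-1}$. Suppose $x$ is an inner term of a witness, at distance $i$ from the end $v$. The part from $x$ to $v$ is descending. If one of its arches goes from $y$ to $y'$ in $s$ steps, then $y'\in R_s(y)$. So, given $x$ and $i$, there are $O(d^i)$ choices for $v$, and likewise $O(d^{k-i})$ for the other end. Thus $x$ is an inner term of $O(d^k)$ witnesses, of which $O(d^{k-1})$ have a given end. The same bounds hold for the witnesses using a given pair as a step, since every step contains an inner term.

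Replace each $\ell$-saturated step $f$ of a witness by $P_\ell(f)$. By Lemma~\ref{lem:cong}, the sum of $\theta_\ell(y,f)$ over all $\ell$-saturated pairs $f$ is at most $1$. Hence, in expectation, $y$ is an inner vertex of $O(d^k)$ of the resulting walks, and of $O(d^{k-1})$ with a given end. Lemma~\ref{lem:sample} with $\rho=d^{1-k}$ and $A=O(1)$ shows that there are $O(d^k|S|)$ pairs that are $k$-close.

We can therefore choose $C_1,\dots,C_r$ in turn so that, for large $d$, each of the $2r$ conditions in \eqref{eq:elim} fails for fewer than $|S|/(2r)$ vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:aug}]
Run the elimination to its end. Define the \emph{skeleton} of $P_\ell(vu)$ to be the sequence $(v,u)$ if $vu$ is $\ell$-saturated, and otherwise the concatenation of the skeletons of its two parts. For $u<v$ put $\omega_0(\{v\},u)=\sum_\ell w_\ell(vu)$. For $|B|\geq2$ and $u<v=\min B$ put
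\[
\omega_0(B,u)=\sum_\ell w_\ell(vu)\Pr\bigl[\text{the skeleton of $P_\ell(vu)$ has vertex set $B\cup\{u\}$}\bigr].
\]
Take the links of positive weight. To bound the load of $y$, use \eqref{eq:elim} for the links with $y=\min B$, and the last inequality of Lemma~\ref{lem:cong} for the others. All loads are at most $3r\Lambda_r\log^2d$. Let $\omega$ be $\omega_0$ divided by this number.

Let $Q$ be an arch from $v$ to $u$ of length $\ell\leq r$. We show by induction that $w_\ell(vu)>0$, and that some subsequence $v=x_0,\dots,x_k=u$ of $Q$ is the skeleton of $P_\ell(vu)$ with probability at least $d^{-2k}/w_\ell(vu)^2$.

If $vu$ is $\ell$-saturated, as it is when $\ell=1$, take $k=1$. Otherwise let $x$ be the least inner vertex of $Q$, at distance $i$ from $v$ along $Q$. It splits $Q$ into two arches starting at $x$. By induction these have suitable subsequences with $k_1$ and $k_2$ steps, and $w_\ell(vu)=\widehat w_\ell(vu)>0$. Their concatenation is the skeleton with probability at least
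\[
\frac{w_i(xv)^2w_{\ell-i}(xu)^2}{w_\ell(vu)^2}\cdot\frac{d^{-2k_1}}{w_i(xv)^2}\cdot\frac{d^{-2k_2}}{w_{\ell-i}(xu)^2}=\frac{d^{-2(k_1+k_2)}}{w_\ell(vu)^2}.
\]

The steps of a skeleton are saturated with indices summing to $\ell$, so $u\in R_k(v)$. For $B=\{x_0,\dots,x_{k-1}\}$ we obtain $\omega_0(B,u)\omega_0(\{v\},u)\geq d^{-2k}$.
\end{proof}

\section{Centered colorings}
\label{sec:cen}

\begin{theorem}
\label{thm:cen}
For fixed $p\geq1$ we have $\cen_p(G)=O\bigl((\tgrad_{2^{p-2}-1/2}(G)+1)^p\bigr)$.
\end{theorem}
\begin{proof}
Let $r=2^{p-1}$, let $d$ be $\tgrad_{(r-1)/2}(G)$ plus a large constant, and apply Lemma~\ref{lem:aug}. Let $R(v)$ be the set of vertices $u$ for which there is a sequence $v=v_0,\dots,v_m=u$ with $m\geq1$, $v_i\in R_{k_i}(v_{i-1})$ and $\sum k_i\leq p$. Its elements are smaller than $v$, and $|R(v)|\leq\Delta$ for some $\Delta=\Theta(d^p)$.

If $p\leq2$, let $c$ be a constant coloring. If $p\geq3$, put $M=d^{2r+1}$ and discard the links of weight less than $1/M$. As all weights are at most $1$, the links promised by Lemma~\ref{lem:aug} survive. Let $c$ be given by Lemma~\ref{lem:key} with $k=r+1$ and $N=\lceil d^{p-1/4}\rceil$.

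In both cases refine $c$ greedily, in increasing order, to a coloring $c^*$ in which each $v$ differs from all vertices of $R(v)$. This takes at most $\Delta+1$ colors in the first case and $N(20\Delta/N+1)$ in the second. So $c^*$ has $O(d^p)$ colors. We claim:
\begin{enumerate}
\item[$(*)$] if a descending path of length between $1$ and $r$ has at most $p$ colors under $c^*$, then its ends have different colors.
\end{enumerate}
Split the path into arches, with ends $v_0>v_1>\dots>v_m$, and let $B_1,\dots,B_m$ be the sets that Lemma~\ref{lem:aug} gives for them. Put $n=\sum|B_i|\leq r$. If $n\leq p$, then $v_m\in R(v_0)$ and we are done. This always happens when $p\leq2$.

So let $n>p\geq3$, and suppose $c(v_0)=c(v_m)$. The links $(B_i,v_i)$ form a chain of order $n+1$ with at most $p$ colors under $c$. The links $(\{v_{i-1}\},v_i)$ form a chain with a repeated color. Multiplying the inequalities of Lemma~\ref{lem:key}(i) for these two chains gives
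\[
d^{-2n}N^{n+2-p}\leq(\log d)^{O(1)}.
\]
But $(p-\frac14)(n+2-p)-2n$ increases with $n$, and equals $p-\frac{11}4>0$ at $n=p+1$. This is a contradiction for large $d$, and $(*)$ follows.

For $0\leq i<p$, every path with $2^i$ vertices has more than $i$ colors. This is clear for $i=0$. In a counterexample with $i\geq1$, the least vertex would have a unique color by $(*)$, and deleting it would leave a counterexample for $i-1$.

Now let $H$ be connected with at most $p$ colors, and let $x$ be its least vertex. If $H$ had a path of length $r$ ending at $x$, then by $(*)$ its other $2^{p-1}$ vertices would have at most $p-1$ colors, which is impossible. So all paths of $H$ ending at $x$ are shorter, and $(*)$ shows that the color of $x$ is unique in $H$.
\end{proof}

\section{Taut paths and the grad}
\label{sec:taut}

For $\chi_{p,q}$ we need a different augmentation. It allows paths to be counted as in a graph whose maximum degree is linear in the grad.

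\begin{lemma}
\label{lem:taut}
Let $r\geq1$ and $D\geq32r^5(\nabla_{r-1}(G)+1)$. There are an order of $V(G)$ and a family of paths in the complete graph on $V(G)$, called \emph{taut}, which is closed under subpaths and satisfies:
\begin{enumerate}
\item[(T1)] every path of $G$ of length at most $r$ has a subsequence with the same ends that is a taut path;
\item[(T2)] two given vertices are joined by at most $D^{k-1}$ taut paths of length $k$;
\item[(T3)] at most $D^k$ descending taut paths of length $k$ start at a given vertex.
\end{enumerate}
\end{lemma}

We begin with a second moment estimate. A \emph{$\rho$-random set} contains each vertex independently with probability $\rho$. For $1\leq m\leq r$, a family of $m$-tuples of distinct vertices is \emph{spread} if it has at least $D^m/(2r)$ members and prescribing any $s\geq1$ coordinates leaves at most $D^{m-s}$ members.

\begin{fact}
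\label{fact:spread}
If $\rho D\geq8r^4$, then a $\rho$-random set contains a member of a given spread family with probability at least $1-1/(2r)$.
\end{fact}
\begin{proof}
The number of members it contains has mean $\mu\geq(\rho D)^m/(2r)$ and variance at most $\mu\sum_{s=1}^mr^{2s}(\rho D)^{m-s}$. By Chebyshev's inequality this number is zero with probability at most $2r\sum_{s\geq1}(8r^2)^{-s}\leq1/(2r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:taut}]
We define graphs $G=G_1\subseteq\dots\subseteq G_r$. An edge that first appears in $G_\ell$ has \emph{cost} $\ell$, and the cost of a path is the total cost of its edges. A path of $G_\ell$ of cost at most $r$ is \emph{taut in $G_\ell$} if no subpath with at least two edges has its ends joined by an edge of $G_\ell$ costing at most as much as that subpath.

To obtain $G_\ell$ from $G_{\ell-1}$, join two nonadjacent vertices whenever, for some $k\geq2$, they are the ends of more than $D^{k-1}$ paths of length $k$ and cost at most $\ell$ that are taut in $G_{\ell-1}$. From now on, taut means taut in $G_r$. A path of cost at most $\ell$ is taut exactly when it is taut in $G_\ell$.

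Taking shortcuts gives (T1). For (T2), let $k\geq2$ and let $\ell$ be the largest cost of a taut path of length $k$ from $u$ to $v$. Then $uv\notin E(G_\ell)$, and all these paths are taut in $G_{\ell-1}$. So there are at most $D^{k-1}$ of them.

Put $n=\lfloor4\nabla_{r-1}(G)\rfloor+3$ and $\rho=1/(rn)$, so that $\rho D\geq8r^4$. Let $Y_1,\dots,Y_r$ be independent $\rho$-random sets. Call an edge of cost $\ell$ \emph{routed} if $G$ has a walk of length at most $\ell$ between its ends with all inner vertices in $Y_2\cup\dots\cup Y_\ell$. We claim that this fails with probability at most $(\ell-1)/(2r)$.

The claim is clear for $\ell=1$. For $\ell\geq2$, consider the paths of length $k$ that caused the edge to be added. Their proper subpaths are taut, so by (T2) their sequences of inner vertices form a spread family. By Fact~\ref{fact:spread}, one of these lies in $Y_\ell$, except with probability $1/(2r)$. Choose it by looking only at $Y_\ell$. By induction, all edges of the chosen path are routed except with probability $(\ell-k)/(2r)\leq(\ell-2)/(2r)$. The claim follows.

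We now build the order by elimination. An \emph{$S$-path} is a taut path of positive length that ends in $S$ and has no inner vertex in $S$. We eliminate a vertex $v\in S$ at which, for every $k$, at most $D^k/(2r)$ $S$-paths of length $k$ start. If this has been possible so far, then splitting into arches shows that the number of $S$-paths of length $k\leq r$ starting at a given $x\notin S$ is at most
\begin{equation}
\label{eq:desc}
\sum_{j=1}^k\binom{k-1}{j-1}\frac{D^k}{(2r)^j}=\frac{D^k}{2r}\Bigl(1+\frac1{2r}\Bigr)^{k-1}\leq D^k.
\end{equation}
If the elimination runs to its end, the same count gives (T3).

Suppose it stops at $S\neq\emptyset$. Then for each $v\in S$ there is a $k$ such that more than $D^k/(2r)$ $S$-paths of length $k$ start at $v$. Deleting $v$ turns them into a spread family of $k$-tuples. Indeed, $s\geq1$ prescribed vertices cut such a path into $s$ pieces with fixed ends, counted by (T2), and possibly a last piece counted by \eqref{eq:desc}.

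So, with probability at least $1-\frac1{2r}-\frac{r-1}{2r}=\frac12$, one of these paths lies in $Y_1\cup\{v\}$ and has all its edges routed. Say that a set $U$ \emph{serves} $v$ if $G$ has a path of length at most $r$ from $v$ to $S\setminus\{v\}$ whose vertices other than $v$ lie in $U$. We have shown that $Y_1\cup\dots\cup Y_r$ serves $v$ with probability at least $1/2$. By monotonicity, so does a $(1/n)$-random set.

Partition $V(G)$ uniformly at random into classes $U_1,\dots,U_n$. In each $G[U_i]$ grow a breadth-first forest from the roots $S\cap U_i$ up to distance $r-1$. Contracting the trees gives a minor with vertex set $S$ and branch sets of radius at most $r-1$. If $U_i$ serves $v$ and $v\notin U_i$, then $v$ has a neighbor in $S\cap U_i$ in this minor. So every vertex has expected degree at least $n/2-1>2\nabla_{r-1}(G)$, a contradiction.
\end{proof}

\section{Low tree-depth colorings with fewer colors}
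\label{sec:td}

\begin{theorem}
\label{thm:pq}
For fixed $1\leq p\leq q$ and $d=\nabla_{2^q-1}(G)+3$ we have
\[
\chi_{p,q}(G)\leq d^{\,q/(q-p+1)}(\log d)^{O(1)}.
\]
\end{theorem}
\begin{proof}
Put $r=2^q$ and $k=(r+2)^q$, and apply Lemma~\ref{lem:taut} with $D=32r^5d$. A set \emph{grows from $x$} if it is obtained from $\{x\}$ by repeatedly adding the vertices of a descending taut path that starts in the current set.

For $s<k$, only $O(D^s)$ sets of size $s+1$ grow from $x$. To see this, consider a step that adds $s'$ new vertices. There are boundedly many choices for the length of the path, its old vertices and their positions. The old vertices cut it into pieces with fixed ends and possibly a last descending piece. By (T2) and (T3), there are at most $D^{s'}$ ways to complete it.

Take as links the pairs $(B,u)$ with $1\leq|B|<k$ and $u\notin B$ such that $B\cup\{u\}$ grows from every vertex of $B$. Give $(B,u)$ the weight $b^{-|B|}$, where $b$ is a large constant multiple of $D$. Then all loads are at most $1$. Apply Lemma~\ref{lem:key}, whose constant we call $C$, with $R(v)=\emptyset$, $\Delta=M=b^k$ and
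\[
N=\bigl\lceil b^{\,q/(q-p+1)}(\log M)^{C+1}\bigr\rceil.
\]
If a chain of order $n$, where $q<n\leq k$, had at most $p$ colors, then $N^{n-p}\leq b^{n-1}(\log M)^C$. This is false, because $(n-1)/(n-p)\leq q/(q-p+1)$. So it suffices to find such a chain in every subgraph $H$ with $\td(H)>q$.

Form a rooted forest on $V(H)$ by making the least vertex of each component a root, deleting it, and continuing recursively. This forest has height greater than $q$. Let $Y$ be a subtree of height exactly $q+1$ consisting of a vertex and all its descendants. Write $Y_x$ for the set formed by $x$ and its descendants.

Let $x$ be a non-root vertex of $Y$. The graph $H[Y_x]$ is connected, contains a neighbor of the parent of $x$, and has no path with $2^q$ vertices. By (T1) there is a descending taut path $P_x$ from $x$ to its parent whose other vertices, at most $r$ in number, lie in $Y_x$. Draw an arc from $x$ to each other vertex of $P_x$. In the resulting digraph, every vertex reaches its ancestors, and every arc leaving $Y_x$ ends at the parent of $x$.

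Let $B$ be a strong component other than the root. Let $x$ be a vertex of $B$ of least height and let $u$ be its parent. As $u\notin B$, we have $B\subseteq Y_x$. Every vertex of $Y_x$ reaches $x$, so $V(P_y)\subseteq B\cup\{u\}$ for all $y\in B$. Thus $u$ is the only out-neighbor of $B$, and $B\cup\{u\}$ grows from every vertex of $B$.

Let $v$ have height $q+1$ in $Y$, and let $X$ be the set reachable from $v$. Then $|X|>q$. Let $n_i$ count the vertices of $X$ of height at most $i$. If $y\in X$ has height $i+1$, then either $v\in Y_y$ or a directed path from $v$ enters $Y_y$. In the latter case $Y_y$ contains a vertex of $P_x$ for a proper ancestor $x\in X$ of $y$. These sets $Y_y$ are disjoint, so $n_{i+1}\leq n_i+1+rn_i$. As $n_1=1$, we get $|X|\leq k$. Hence the successive strong components in $X$ are the blocks of the required chain.
\end{proof}

\section{Graphs of bounded tree-width}
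\label{sec:low}

\begin{theorem}
\label{thm:low}
Let $1\leq p\leq q$ and $\alpha=q/(q-p+1)$. There is a constant $\kappa>0$ such that, for every integer $t\geq0$, some finite graph $G$ of tree-width at most $t$ has $\chi_{p,q}(G)\geq\kappa(t+1)^\alpha$.
\end{theorem}
\begin{proof}
Let $U_0$ be a single vertex. To build $U_t$, start from one vertex and perform infinitely many rounds. In each round, for every vertex $v$ already present, add a new copy of $U_{t-1}$ and join $v$ to all its vertices. By induction, finite subgraphs of $U_t$ have tree-width at most $t$.

Call a coloring \emph{valid} if every finite subgraph with at most $p$ colors has tree-depth at most $q$. By compactness, it suffices to show that a valid coloring of $U_t$ uses at least $\kappa(t+1)^\alpha$ colors. Take a counterexample $c$ with $t$ minimal, using $N$ colors.

Choose $2^n>N/2$ of these colors, call them \emph{letters}, and identify them with the binary strings of length $n$. Put $\varepsilon=1/(2q+2)$ and $m=\lceil2^{1+n/\alpha}/\varepsilon\rceil$. Since $m=O(N^{1/\alpha})$, a small enough $\kappa$ ensures that $qm\leq\varepsilon(t+1)/(2\alpha)$. For $1\leq i\leq qm$, minimality shows that each copy of $U_{t-i}$ has at least
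\[
\kappa(t+1-i)^\alpha\geq N\Bigl(1-\frac{\alpha i}{t+1}\Bigr)\geq N-\varepsilon2^n
\]
colors. So it misses at most a fraction $\varepsilon$ of the letters.

A vertex is \emph{$(a)$-rich} if it has color $a$. For a nonempty sequence $\mathbf b$ of colors, a vertex is \emph{$(a,\mathbf b)$-rich} if it has color $a$ and infinitely many $\mathbf b$-rich neighbors. For adjacent vertices, write $u\to v$ if $v$ is $(c(v),\mathbf b)$-rich whenever $u$ is $\mathbf b$-rich and $\mathbf b$ has length at most $q$. There are finitely many such $\mathbf b$, so $u\to v$ for all but finitely many neighbors $u$ of $v$.

If $x_0\to x_1\to\dots\to x_q$, then $x_q$ is $(c(x_q),\dots,c(x_0))$-rich. We can then greedily embed a complete binary tree of height $q+1$ using only these colors. So it is enough to find such a sequence with at most $p$ colors.

We do this by a sequence of moves. A \emph{position} is a copy $A$ of some $U_s$, and the initial position is $U_t$. A \emph{move} at $v\in A$ replaces $A$ by a copy of $U_{s-1}$ inside $A$ all of whose vertices $u$ satisfy $u\to v$. Such a copy exists when $s\geq1$. A position reached in at most $qm$ moves misses at most a fraction $\varepsilon$ of the letters.

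A \emph{word} is a sequence $w=(a_1,\dots,a_p)$ of letters, with indices taken modulo $p$. We also view it as a string of $pn$ bits, and use the uniform probability measure on words. Its \emph{shift} is $(a_2,\dots,a_p,a_1)$. Every word is \emph{$0$-realized} at every position. For $j\geq1$, the word $w$ is \emph{$j$-realized} at $A$ if there are vertices $x_1\to\dots\to x_j$ with $c(x_i)=a_{1-i}$ and with $u\to x_1$ for all $u\in A$. Further moves preserve this property. Moreover:
\begin{enumerate}
\item[$(\dagger)$] if $w$ is $j$-realized at a position $A'\subseteq A$ and $v\in A'$ has color $a_1$, then the shift of $w$ is $(j+1)$-realized after a move at $v$ from $A$.
\end{enumerate}

For $0\leq j\leq q$ put $\ell_j=pn-\lfloor j(p-1)n/q\rfloor$. Then $\ell_0=pn$, $\ell_j\geq\ell_q=n$, and
\[
0\leq\ell_{j+1}-(\ell_j-n)\leq1+n/\alpha\qquad(j<q).
\]
A \emph{$j$-cell} is the set of words with prescribed first $\ell_j$ bits. Given a set $\mathcal F$ of words, a $j$-cell is \emph{hit} if it contains a $j$-realized word of $\mathcal F$. We prove the following by induction on $j\leq q$.
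\begin{quote}
Let $\mathcal F$ be any set of words. From any position reached in at most $(q-j)m$ moves, at most $jm$ further moves lead to a position where the hit $j$-cells cover all of $\mathcal F$ except a set of measure at most $2j\varepsilon$.
\end{quote}
This is clear for $j=0$. To prove it for $j+1$, suppose that at the current position $A$ the part $\mathcal F'$ of $\mathcal F$ outside the hit $(j+1)$-cells has measure greater than $2(j+1)\varepsilon$. Apply the statement for $j$ to the set of words whose shift is in $\mathcal F'$. We reach a position $A'\subseteq A$ where the $j$-cells hit by that set have total measure greater than $2\varepsilon$. Hence, for some letter $a$ occurring in $A'$, more than $\varepsilon2^{\ell_j-n}$ of these cells begin with $a$.

Choose $v\in A'$ of color $a$, return to $A$, and make the single move at $v$. Take one of the realized words responsible for each of those cells. Their shifts lie in $\mathcal F'$, are now $(j+1)$-realized by $(\dagger)$, and differ within their first $\ell_j-n\leq\ell_{j+1}$ bits. So this move hits more than $\varepsilon2^{\ell_j-n}$ new $(j+1)$-cells. There are only $2^{\ell_{j+1}}\leq m\varepsilon2^{\ell_j-n}$ such cells, so the process stops within $m$ moves. In particular, the induction hypothesis applies each time we use it.

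Finally take $j=q$ and let $\mathcal F$ contain all words. We reach a position where at least a fraction $1-2q\varepsilon>\varepsilon$ of the letters begin a $q$-realized word. One of these letters is the color of a vertex $x_0$ of that position. This gives $x_0\to x_1\to\dots\to x_q$ with at most $p$ colors, a contradiction.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Theorems~\ref{thm:cen}, \ref{thm:pq} and~\ref{thm:low} together give the following quantitative form of the decomposition theorem of \cite{NO}.

\begin{theorem}
\label{thm:main}
For all integers $1\leq p\leq q$ there are constants $C,\kappa>0$ such that:
\begin{itemize}
\item every graph $G$ satisfies
\[
\chi_{p,p}(G)\leq\chi_p(G)\leq\cen_p(G)\leq C\bigl(\tgrad_{2^{p-2}-1/2}(G)+1\bigr)^p;
\]
\item every graph $G$ satisfies, with $d=\nabla_{2^q-1}(G)+3$,
\[
\chi_{p,q}(G)\leq d^{\,q/(q-p+1)}(\log d)^C;
\]
\item for every integer $t\geq0$ there is a graph $G$ whose grads and topological grads of all ranks are at most $t$, and for which
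\[
\chi_{p,q}(G)\geq\kappa\,(t+1)^{q/(q-p+1)}.
\]
\end{itemize}
\end{theorem}

For $q=p$ the bounds agree up to a constant factor. For $q>p$ they determine the exponent, and we do not know whether the logarithmic factor can always be removed. We make no claim that the ranks, or the dependence of the constants on $p$ and $q$, are optimal.

The exponent equals $1+\frac{p-1}{q-p+1}$, which tends to $1$ as $q$ grows. So a decomposition into parts of bounded tree-depth needs barely more than linearly many colors.

\begin{corollary}
Let $p\geq1$, $\varepsilon>0$ and $q=p+\lceil p/\varepsilon\rceil$. There is a constant $C$, depending only on $p$ and $\varepsilon$, with the following property. If a class has expansion bounded by $f$, then each of its graphs has a coloring with at most $C(f(2^q-1)+1)^{1+\varepsilon}$ colors in which any $p$ colors induce tree-depth at most $q$.
\end{corollary}

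\end{document}
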